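\documentclass[12pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title{On exceptional crooked and quadratic APN polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomials $f\in\F_q[x]$, $q$ even, that are crooked on infinitely many extensions of $\F_q$. Up to an affine term, they are the polynomials $L_1(L_2(x)^{2^c+1})$, where $L_1,L_2$ are additive permutations and $x^{2^c+1}$ is a Gold function. In particular, the conjecture of Aubry, McGuire, and Rodier on exceptional APN functions holds for all quadratic polynomials, with no restriction on the degree.
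\end{abstract}

\section{Introduction}

Let $q=2^m$. A polynomial $f\in\F_q[x]$ is \emph{almost perfect nonlinear} (APN) on $\F_{q^n}$ if, for each $t\in\F_{q^n}^*$, the derivative $x\mapsto f(x+t)+f(x)$ is two-to-one on $\F_{q^n}$. It is \emph{crooked} if, in addition, the image of each derivative is an affine hyperplane over $\F_2$. We call $f$ \emph{quadratic} if all its exponents have binary weight at most $2$. A quadratic APN polynomial is always crooked.

APN functions give the best possible resistance to differential cryptanalysis. Crooked functions were introduced in \cite{BF} to construct distance regular graphs; the slightly wider definition above is that of \cite{Kyu}. The basic examples are the Gold functions $x^{2^c+1}$, $\gcd(c,mn)=1$. A polynomial is \emph{exceptional APN}, or \emph{exceptional crooked}, if it has the corresponding property on $\F_{q^n}$ for infinitely many $n$. Aubry, McGuire, and Rodier \cite{AMR} proposed the following.

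\begin{conjecture}\label{conj}
Every exceptional APN polynomial is CCZ-equivalent to a Gold function $x^{2^c+1}$ or to a Kasami--Welch function $x^{4^c-2^c+1}$.
\end{conjecture}

The conjecture is known for monomials \cite{HM}, for odd degrees that are neither Gold nor Kasami--Welch numbers \cite{AMR}, and for the degrees $2^c+1$ \cite{AJD}. Much less is known for degrees divisible by $4$, where the variety attached to $f$ is highly non-reduced at infinity. Some degrees $4e$ are treated in \cite{Rod,Cau}. Some degrees $2^s(2^c+1)$, $s\ge2$, are treated in \cite{AHI} when the second highest coefficient is nonzero, a hypothesis that no quadratic polynomial satisfies. As far as we know, the conjecture has remained open for quadratic polynomials, although these account for most known APN functions.

Crooked monomials and binomials are quadratic \cite{Kyu,BK}. Exceptional crooked polynomials were introduced by Bartoli, Calderini, and Timpanella \cite{BCT}, who ruled out polynomials of certain shapes. Their work leaves the following problem.

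\begin{problem}\label{prob}
Determine all exceptional crooked polynomials.
\end{problem}

We solve Problem \ref{prob}, and thereby prove Conjecture \ref{conj} for quadratic polynomials. The answer (Theorem \ref{main}) is
\begin{equation}\label{answer}
f(x)=L_1\big(L_2(x)^{2^c+1}\big)+L_3(x)+f(0),
\end{equation}
where $L_1,L_2,L_3\in\F_q[x]$ are additive, $L_1$ and $L_2$ permute $\F_q$, $c\ge1$, and $\gcd(c,m)=1$. It follows that every quadratic APN polynomial on $\F_q$ of degree between $3$ and $\sqrt[4]{q}$ has this form (Corollary \ref{cor}). We do not prove Conjecture \ref{conj} for polynomials that are not crooked.

The strategy is the one used by Bartoli \cite{Bar} for permutation trinomials. The property under study forbids rational points on a symmetric plane curve. By the Hasse--Weil Theorem the curve then has no nontrivial absolutely irreducible component over $\F_q$, and one determines all the ways in which this can happen. For a quadratic $f$ the curve is
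\[
\mathcal C_B:\quad B(x,y)=f(x+y)+f(x)+f(y)+f(0)=0,
\]
and $f$ is APN on $\F_{q^n}$ exactly when all $\F_{q^n}$-rational points of $\mathcal C_B$ lie on the \emph{trivial lines} $xy(x+y)=0$.

The curve in \cite{Bar} is a quartic, whereas the degree of $\mathcal C_B$ is unbounded. We therefore view the components as Galois orbits on the vector space of roots of $B(X,y)$. The main step shows that the roots having no pole at $y=0$ are the roots of a factor of $B$ of the same kind as $B$. That factor turns out to come from a Gold function. No computer calculation is used.

Section \ref{Sec:Curve} determines when $\mathcal C_B$ splits in the required way. Section \ref{Sec:Proof} shows that exceptional crooked polynomials are quadratic and proves the classification. The proof of one local lemma is given in the Appendix.

\section{Investigation of the curve $\mathcal C_B$}\label{Sec:Curve}

By a \emph{form} we mean a nonzero polynomial
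\[
B(x,y)=\sum_{i,j\ge0} b_{ij}x^{2^i}y^{2^j}=\sum_{j=0}^r\lambda_j(x)y^{2^j}\in\F_q[x,y],\qquad \lambda_r\neq0,
\]
with $b_{ij}=b_{ji}$ and $b_{ii}=0$. It is \emph{exceptional} if, for infinitely many $n$, the curve $\mathcal C_B$ has no $\F_{q^n}$-rational points off the trivial lines. In that case, by the Hasse--Weil Theorem, these lines are the only absolutely irreducible components defined over $\F_q$. Put $g_c(x,y)=x^{2^c}y+xy^{2^c}$.

\begin{proposition}\label{summary}
Every exceptional form equals $L_1\big(g_c(L_2(x),L_2(y))\big)$ for some $c\ge1$ and some additive $L_1,L_2\in\F_q[x]$.
\end{proposition}

Call $B$ \emph{reduced} if $\lambda_0\ne0$ and $B(x_0,y)\neq0$ in $\Fb[y]$ for every $x_0\in\Fb^*$. It suffices to treat reduced forms. Indeed, extracting square roots gives $\lambda_0\neq0$. The elements $x_0$ with $B(x_0,y)=0$ are the roots of a separable additive $L\in\F_q[x]$, and $B(x,y)=\tilde B(L(x),L(y))$ with $\tilde B$ reduced. If $q^n>2$ and $\mathcal C_B$ has no $\F_{q^n}$-rational points off the trivial lines, then $L$ permutes $\F_{q^n}$. Hence $\tilde B$ is exceptional too.

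From now on $B$ is reduced and exceptional. Let $S=\{(i,j):b_{ij}\ne0\}$ and define $c,k,e,h$ by
\[
\deg\lambda_0=2^c,\qquad k=\max_{(i,j)\in S}(i-j),\qquad e=k-c,\qquad h=\min\{j:(k+j,j)\in S\}.
\]
Thus $r\ge c\ge1$ and $e\ge0$, and $e=0$ if and only if $h=0$. After some preparation we treat the cases $r=c$, $e=0$, and $e>0$.

\subsection{Components and orbits}

The roots of $B(X,y)$ in an algebraic closure of $\F_q(y)$ form an $\F_2$-space $W$ of dimension $r$ containing $y$. The Galois groups $A$ over $\F_q(y)$ and $G$ over $\Fb(y)$ act linearly on $W$. The absolutely irreducible factors of $B$ other than $y$ correspond to the $G$-orbits, which we simply call orbits. The size of an orbit is the degree in $x$ of its factor, and the factor is defined over $\F_q$ exactly when the orbit is $A$-stable. Hence
\begin{equation}\label{stable}
\{0\}\text{ and }\{y\}\text{ are the only $A$-stable orbits.}
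\end{equation}
In particular no other orbit has $|W|/2$ or more elements, since it would be the only orbit of its size in $W\setminus\{0,y\}$.

\begin{lemma}\label{split}
Let $U\subseteq W$ be a subspace of dimension $u$ containing $y$. Suppose that
\begin{equation}\label{orth}
\sum_{x\in O\setminus U}\phi(x)=0
\end{equation}
for every orbit $O$ and every function $\phi:W\to\F_2$ of algebraic degree less than $u$. Then $U$ is the space of roots of a reduced exceptional form $B_U$.
\end{lemma}

Condition \eqref{orth} holds, for instance, if $x+U\subseteq Gx$ for all $x\notin U$.

\begin{proof}
We first show that $U$ is $A$-stable. All $A$-conjugates of $U$ satisfy \eqref{orth}. Let $U_1\ne U_2$ be two of them, $z_1\in U_1\setminus U_2$, and $z_2\in U_2\setminus U_1$. Choose a linear projection $\pi:W\to U_1$ that maps $U_2$ bijectively onto $U_1$ and sends $z_2$ to $z_1$. The indicator function $\phi$ of $\pi^{-1}\{0,z_1\}$ has degree $u-1$. For every orbit $O$ we get
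\[
\sum_{O\cap U_1}\phi=\sum_{O}\phi=\sum_{O\cap U_2}\phi ,
\]
so $z_1\in O$ if and only if $z_2\in O$. Thus $U_1\setminus U_2$ and $U_2\setminus U_1$ lie in a single orbit. A vector space is not the union of two proper subspaces, so this orbit does not change if $U_2$ is replaced by another conjugate different from $U_1$. By symmetry it is independent of the pair $U_1,U_2$, and hence $A$-stable. This contradicts \eqref{stable}.

Let $P(x,y)$ be the product of the factors belonging to the orbits in $U$. It is additive in $x$ of degree $2^u$, and we may take it in $\F_q[x,y]$. We claim that $\deg_yP<2^u$. Consider the projective height of polynomials in $X$ over $\overline{\F_q(y)}$. It is additive on products, and it equals the degree in $y$ for a primitive polynomial in $\Fb[y][X]$. Up to a scalar,
\[
B(X,y)=\prod_{v\in W/U}\big(P(X,y)+P(v,y)\big).
\]
Each of the $2^{r-u}$ factors has height at least $\deg_yP$, because $P(X,y)$ has no constant term. The height of $B(X,y)$ is less than $2^r$, because $y\mid B$. The claim follows.

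By \eqref{orth}, an orbit outside $U$ is a nonzero word of the Reed--Muller code of order $r-u$ and length $2^r$. It therefore has at least $2^u$ elements \cite[Ch.~13]{MS}. Now let $F\neq x$ be an absolutely irreducible factor of $P$. Since $B$ is reduced, $1\le\deg_yF<2^u$. So the orbit of the factor $F(y,x)$ of $B$ lies in $U$. Consequently $B_U=yP$ is symmetric up to a scalar of square $1$, that is, symmetric. It is then additive in both variables, vanishes on $x=y$, and divides $B$. Hence it is a reduced exceptional form.
\end{proof}

To verify \eqref{orth} we expand the roots in series. Let $\K$ be the field of generalized power series $\sum_{s\in\mathbb Q}z_sT^s$ with $z_s\in\Fb$, whose support contains no infinite increasing sequence. We write $\log|z|$ for the leading exponent of $z$. The field $\K$ is complete and algebraically closed \cite{Poo}, so a choice of a nonconstant $y\in\K$ identifies $W$ with a subspace of $\K$.

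Let $\sigma$ raise all coefficients to the $q$-th power, and let $\K_0$ be its fixed field. Since $\F_q$ is algebraically closed in $\K_0$, the smallest $\F_q$-variety through a $\K_0$-rational point is absolutely irreducible. The Lang--Weil estimate then gives the following fact.
\begin{equation}\label{transfer}
\parbox{0.85\textwidth}{A locally closed set over $\F_q$ that has no $\F_{q^n}$-rational points for infinitely many $n$ has no $\K_0$-rational points.}
\end{equation}

For a polynomial $P$ over $\K$, let $\|P\|$ be the largest absolute value of a coefficient. The \emph{reduction} of $P$ is obtained by scaling $P$ to norm $1$ and passing to the residue field $\Fb$. It is defined up to a constant and is multiplicative. For real $\alpha,\xi$ put
\[
\Psi(\alpha,\xi)=\max_{(i,j)\in S}2^{-j}(\alpha+2^i\xi).
\]
If $\log|x|=\xi$ and $\log|y|=-\Psi(\alpha,\xi)$, then the largest of the numbers $\log|x^{2^i}y^{2^j}|$, $(i,j)\in S$, is $-\alpha$. The pairs attaining it, which we call \emph{dominant}, are those attaining $\Psi(\alpha,\xi)$.

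\begin{lemma}\label{two}
If $\alpha,\xi>0$, then only $(c,0)$ and $(k+h,h)$ can be dominant, and
\[
\Psi(\alpha,\xi)=\max\{\alpha+2^c\xi,\ 2^{-h}\alpha+2^k\xi\}.
\]
\end{lemma}
\begin{proof}
Any other pair with $j=0$ gives less than the first number, and any other pair with $j\ge h$ gives less than the second. If $0<j<h$, then $i-j<k$, and the pair gives at most $(\alpha+2^k\xi)/2$. This is less than the mean of the two numbers.
\end{proof}

For $e=0$ the two pairs coincide. For $e>0$ both are dominant exactly when $\alpha/\xi=\alpha_*/\xi_*$, where
\begin{equation}\label{star}
\xi_*=\frac{2^h-1}{2^{k+h}-2^c},\qquad
\alpha_*=1-2^c\xi_*=\frac{2^{c+h}(2^e-1)}{2^{k+h}-2^c},\qquad \Psi(\alpha_*,\xi_*)=1 .
\end{equation}

\begin{lemma}\label{coset}
Let $x\in W$ with $|x|>1$, and let $U=\{z\in W:|z|\le\rho\}$ with $\rho<|x|$. For each nonzero $z\in U$ choose $z'\in\K$ with $\|B(x,z'Y)\|=\|B(zX,y)\|$. Suppose that the reduction of
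\begin{equation}\label{red}
B(zX,y)+B(x,z'Y)
\end{equation}
is always a power of an irreducible polynomial. Then $x+U\subseteq Gx$.

The hypothesis on $z$ holds if a single pair attains $\Psi(\alpha,\log|x|)$, where $\alpha=-\log\|B(zX,y)\|$. For $\alpha>0$ this can fail only if $e>0$ and $\alpha/\log|x|=\alpha_*/\xi_*$.
\end{lemma}
\begin{proof}
The hypothesis does not change when $x$ varies in $x+U$. Suppose that $x'\in x+U$ is not in $Gx$. We may assume that $x$ is an element of $Gx$ closest to $x'$. Put $z=x+x'$. The polynomial $B(x+zX,y+z'Y)$ is the sum of \eqref{red} and $B(zX,z'Y)$, and the last term has smaller norm. So it has the same reduction as \eqref{red}.

Let $F$ be the factor of $B$ belonging to $Gx$. The reduction of $F(x+zX,y+z'Y)$ vanishes at $(0,0)$, so it has the same zeros as the reduction of \eqref{red}. It therefore vanishes at $(1,0)$, but not identically on $Y=0$. Hence $F(x+zX,y)$ has a root with $|X-1|<1$. This gives an element of $Gx$ closer to $x'$, a contradiction.

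If a single pair is dominant, the reduction has the shape $P(X)+Y^{2^j}$. Its zero set maps bijectively to the $X$-line and so is irreducible.
\end{proof}

\subsection{Case $r=c$}

This case quickly reduces to polynomials of degree $2^c+1$, for which Conjecture \ref{conj} is known \cite{AJD}. We include a direct proof of the precise statement we need. The comparison of homogeneous parts in it follows \cite{AMR}.

\begin{lemma}\label{gold}
If $r=c$, then $B$ is a scalar multiple of $g_c$.
\end{lemma}
\begin{proof}
Since $(r,0)\in S$, the polynomial $\lambda_r$ is separable. Suppose it has a root $y_0\ne0$. Then $B(X,y_0)$ is nonzero, of degree $2^s<2^r$, and the Newton polygon of $B(X,y)$ at $y=y_0$ ends with the segment from $(2^s,0)$ to $(2^r,1)$. So the $2^r-2^s\ge|W|/2$ roots with a pole there lie in one orbit, which is impossible. After scaling, $B$ is therefore $g_c$ plus terms with $i,j<c$.

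Suppose such terms occur, and choose $(i,l)\in S$ with $l<i<c$ and $2^i+2^l$ maximal. Put $Q=2^c$. Write $B=FF'$ with $F\ne y$ absolutely irreducible, and let $H,H'$ be the leading homogeneous parts of $F,F'$. Then $HH'=y\prod_{\zeta\in\F_Q}(x+\zeta y)$ and $y\mid H'$. The sets $Z_F=\{\zeta:H(\zeta,1)=0\}$ partition $\F_Q$, and $\sigma$ permutes them as it permutes the factors $F$.

Since $H$ and $H'$ are coprime, induction shows that the homogeneous parts of $F$ and $F'$ lying $1,2,\dots,Q-2^i-2^l$ degrees below the top vanish. The next parts $E,E'$ satisfy
\[
HE'+H'E=b_{il}\big(x^{2^i}y^{2^l}+x^{2^l}y^{2^i}\big).
\]
The polynomial $(H'E)(x,1)$ has degree less than $2^i+2^l$. It equals $b_{il}(\zeta^{2^i}+\zeta^{2^l})$ at $\zeta\in Z_F$ and vanishes on the rest of $\F_Q$. Polynomials of degree less than $Q-1$ have sum zero over $\F_Q$. So $p(N)=\sum_{\zeta\in Z_F}\zeta^N$ satisfies
\begin{equation}\label{power}
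p(N+2^i)=p(N+2^l)\qquad\text{for }0\le N\le Q-1-2^i-2^l .
\end{equation}

Regard $1,\dots,Q-1$ as cyclic binary words of length $c$. Rotating a word by one place squares $p$. By \eqref{power}, $p$ is unchanged when the digits in positions $i$ and $l$ are exchanged. Put $\delta=\gcd(i-l,c)$. Using rotations, we see that $p$ is unchanged by every permutation of the positions that preserves their classes modulo $\delta$.

If $\delta=1$, this gives $p(N)^2=p(N)$ for $1\le N\le Q-1$. Then every $Z_F$ is closed under squaring, and every $F$ is defined over $\F_q$. As $Q\ge4$, this contradicts \eqref{stable}.

If $\delta>1$, apply \eqref{power} to the words $N$ with digits $1,0,0$ in positions $l,l+1,i$. It follows that $p$ is unchanged when two ones in a class are replaced by a single one in the next class, provided that class is not full. Each class has at least two positions. So these moves take any word other than $Q-1$ to a word with at most a single one in each class, and they preserve $N$ modulo $2^\delta-1$. Hence, for $1\le N\le Q-2$, the value $p(N)$ depends only on $N$ modulo $2^\delta-1$.

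On $\F_Q^*$ the indicator function of $Z_F$ is $\sum_{N=1}^{Q-1}p(N)\zeta^{-N}$, and by periodicity it is constant on $\F_Q\setminus\F_{2^\delta}$. So one set $Z_F$ contains all of $\F_Q\setminus\F_{2^\delta}$. Its factor is defined over $\F_q$, again contradicting \eqref{stable}.
\end{proof}

\subsection{A Gold factor and the case $e=0$}\label{Sec:factor}

Take $y=T^{-1}$ and put $C=\{x\in W:|x|\le1\}$. The reduction of $B(X,y)$ is $\lambda_0(X)$, so $\dim C=c$. If $e>0$, put also $D=\{x\in W:\log|x|\le\xi_*\}$. By Lemma \ref{two} and \eqref{star}, $\dim D=k+h=c+e+h$, and $\log|x|=\xi_*$ for $x\in D\setminus C$. The next lemma is proved in the Appendix.

\begin{lemma}\label{degree}
Let $e>0$ and $x\in W\setminus D$. For every orbit $O$, the indicator function of $O$ has algebraic degree at most $e+h$ on $x+D$.
\end{lemma}

\begin{lemma}\label{factor}
We have $C=\F_{2^c}\,y$. Moreover $\lambda_0$ is a monomial, $\gcd(c,m)=1$, and $c\mid i-j$ for all $(i,j)\in S$.
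\end{lemma}
\begin{proof}
For nonzero $z\in C$ we have $-\log\|B(zX,y)\|\ge1$. As $\alpha_*<1$, Lemma \ref{coset} gives
\begin{equation}\label{Cinv}
x+C\subseteq Gx\qquad\text{if $e=0$ and $x\notin C$, or if $e>0$ and $x\in D\setminus C$.}
\end{equation}
Let $e>0$, $x\notin D$, and $\deg\phi<c$. By Lemma \ref{degree}, the product of $\phi$ and the indicator function of an orbit has degree less than $\dim D$ on $x+D$, so its sum over $x+D$ is zero. Thus $U=C$ satisfies \eqref{orth} in all cases.

All $2^c$ roots of $B_C$ have absolute value at most $1$, so Lemma \ref{gold} applies to $B_C$. This gives $C=\F_{2^c}\,y$. The elements of $C$ reduce to $0$, so $\lambda_0$ is a monomial. The lines $x=\zeta y$, $\zeta\in\F_{2^c}$, are components of $\mathcal C_B$, so $\F_{2^c}\cap\F_q=\F_2$. Finally, the identity $B(\zeta y,y)=0$ gives $\zeta^{2^i}=\zeta^{2^j}$ for all $\zeta\in\F_{2^c}$ and $(i,j)\in S$.
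\end{proof}

If $e=0$, then $i-j=\pm c$ throughout $S$. Hence $B=L_1(g_c)$ with $L_1$ additive, as Proposition \ref{summary} asserts.

\subsection{Case $e>0$}

We show that this case does not occur. Choose a reduced exceptional $B$ with $e>0$ and $r$ minimal. Then
\begin{equation}\label{minimal}
\text{if $C\subsetneq U\subseteq D$ and $U$ satisfies \eqref{orth}, then $U=W$.}
\end{equation}
Indeed, $B_U$ has the same $c$ as $B$ and has a root with $0<\log|x|=\xi_*<2^{-c}$. The roots of a form $L_1(g_c)$ with $|x|>1$ satisfy $\log|x|=2^{-c}$. So $B_U$ also falls under the present case, and minimality applies.

\medskip
\noindent\textbf{Step 1.} \emph{Suppose that $(i,j)$ and $(i+u,j+v)$ are the only dominant pairs at a point of $\K^2$ with $|x|>1>|y|$. Then $\gcd(u,v)\nmid c$.}

Otherwise $\gcd(2^u-1,2^v-1,q-1)=1$. So the two dominant terms cancel at some $x_1,y_1\in\K_0$ with $|x_1|=|x|$ and $|y_1|=|y|$. Then $B(x_1,Y)$ has a root with the same leading term as $y_1$. Let $V$ be the space of its roots of absolute value at most $|y_1|$. The map $\sigma+1$ is singular on the quotient of $V$ by the smaller roots, and hence on $V$. This yields a $\K_0$-rational point of $\mathcal C_B$ off the trivial lines, contradicting \eqref{transfer}.

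Applying Step 1 to $(c,0)$ and $(k+h,h)$, we find that $e\nmid c$ and $h\nmid c$.

\medskip
\noindent\textbf{Step 2.} \emph{We have $W=D$.}

Let $y=T^{-1}$ and $x\in W\setminus D$. By \eqref{minimal} it is enough to show that Lemma \ref{coset} applies to $x$ and $U=D$. For $z\in D\setminus C$ we have $\alpha=\alpha_*$, and the hypothesis holds because $\log|x|>\xi_*$. A nonzero $z\in C$ is a root of least absolute value, so $\|B(zX,y)\|=|\lambda_0(y)z|$ and $\alpha=2^c+1$. It remains to exclude the equality $\log|x|=(2^c+1)\xi_*/\alpha_*$.

Since $B(x,y)=0$, at least two pairs are dominant at $(x,y)$. Let $(i,j)$ be the one with least $i$ and let $(i+u,j+v)$ be another. Then $u,v\ge1$ and $\log|x|=2^{j-i}(2^v-1)/(2^u-1)$. If the equality holds, comparing odd parts gives
\begin{equation}\label{mersenne}
(2^{2c}-1)(2^h-1)(2^u-1)=(2^c-1)(2^e-1)(2^v-1).
\end{equation}

If $u=v$, cancel the last factors. If $u\ne v$, no third pair $(i+u',j+v')$ is dominant. For that would give $(2^v-1)(2^{u'}-1)=(2^{v'}-1)(2^u-1)$, and a product $(2^a-1)(2^b-1)$ determines $\{a,b\}$, its binary weight being $\max\{a,b\}$. So $u\nmid c$ and $v\nmid c$ by Step 1.

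In either case, every exponent still present in \eqref{mersenne}, apart from $c$ itself, is at least $2$ and different from $c$. Cancel equal factors on the two sides; the factor $2^c-1$ survives. By Zsigmondy's theorem \cite{Zs}, for $N\ge2$, $N\neq6$, some prime divides $2^N-1$ but no $2^{N'}-1$ with $1\le N'<N$. So the largest surviving exponent is $6$. The side without it is divisible by $63$ and has exponents at most $5$. These must be $3$ and two of $2,4$, so that side equals $63$, $63\cdot5$, or $63\cdot25$. The side containing the exponent $6$ then has two exponents equal to $1$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{The polynomial $\lambda_r(y)$ is a scalar multiple of $y^{2^h}$.}

By Step 2, $r=k+h$. So $\lambda_r$ has lowest exponent $2^h$, and $(r,h)$ is the only pair in $S$ with $i-j=k$. Suppose that $\lambda_r(y_0)=0$ with $y_0\ne0$, and take $y=y_0+T^{-1}$. By Lemma \ref{factor}, $B(X,y_0)$ is separable and vanishes on $\F_{2^c}\,y_0$. Its degree is thus $2^s$ with $c\le s<r$, and $U=\{z\in W:|z|\le1\}$ has dimension $s$.

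The points $(2^i,2^j)$, $(i,j)\in S$, lie on or above the line through $(2^c,1)$ and $(2^r,2^h)$. Also $\lambda_i(y)=\lambda_i(T^{-1})$ for $i>s$. Hence the Newton polygon of $B(X,y)$ ends with the segment from $(2^s,0)$ to $(2^r,2^h)$. The denominator of its slope has odd part $2^{r-s}-1$, so inertia permutes the $2^{r-s}-1$ nonzero cosets of $U$ transitively.

Every nonzero $z\in U$ has $|z|=1$ and $\|B(zX,y)\|=1$. For $\xi>0$, only $(r,h)$ attains $\Psi(0,\xi)$. By Lemma \ref{coset}, $W\setminus U$ therefore lies in one orbit. It has at least $|W|/2$ elements, which is impossible.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

By Step 3 the leading homogeneous part of $B$ is a multiple of $g_k^{2^h}$. Take $y=T$. Then $x\mapsto x/y$, followed by reduction, maps $W$ onto $\F_{2^k}$ with a kernel $N$ of dimension $h$. By Lemma \ref{two} and symmetry, the nonzero elements of $N$ are the roots at which $(0,c)$ and $(h,k+h)$ are dominant.

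Let $x\notin C+N$, so that $x/y$ reduces to some $\zeta\in\F_{2^k}\setminus\F_{2^c}$. For nonzero $z\in N$ and $z'=z$, the reduction of \eqref{red} is
\[
X+X^{2^h}+\zeta^{2^c}Y+\zeta^{2^{k+h}}Y^{2^h}
=(X+\zeta Y)+(X+\zeta Y)^{2^h}+(\zeta+\zeta^{2^c})Y .
\]
It is irreducible because $\zeta^{2^c}\ne\zeta$. Hence $x+N\subseteq Gx$, and \eqref{Cinv} gives $x+C+N\subseteq Gx$. But $C+N$ has dimension $c+h$, strictly between $c$ and $r$. This contradicts \eqref{minimal} and completes the proof of Proposition \ref{summary}.

\section{The proof of the classification}\label{Sec:Proof}

It remains to pass from crooked to quadratic polynomials. We use a local analogue of the equivalence between injectivity and surjectivity for exceptional covers \cite{GTZ}. Radii of balls are taken in $|\K^*|$. A nonconstant polynomial maps an open ball of $\K$ onto an open ball. Each value is taken the same number of times, counted with multiplicity, and we call this number the degree on the ball.

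\begin{lemma}\label{onto}
Let $P\in\K_0[X]$ be nonconstant and let $\mathcal U\subset\K$ be an open ball with centre in $\K_0$. If $P$ is injective on $\mathcal U\cap\K_0$, then $P(\mathcal U\cap\K_0)=P(\mathcal U)\cap\K_0$.
\end{lemma}
\begin{proof}
We use induction on the degree of $P$ on $\mathcal U$. Suppose that $b\in P(\mathcal U)\cap\K_0$ is omitted. Every series has a nearest point in $\K_0$, obtained by truncating it before its first coefficient outside $\F_q$. So we can choose $x_1\in\mathcal U\cap\K_0$ at minimal distance from the roots of $P+b$ in $\mathcal U$. Write this distance as $|z|$ with $z\in\K_0^*$.

The reduction of $P(x_1+zX)+b$ is a nonconstant polynomial over $\F_q$, and by minimality it has no root in $\F_q$. It therefore takes the same value at two points of $\F_q$. These correspond to two disjoint open balls in $\mathcal U$, with centres in $\K_0$, that have the same image under $P$. The degree on each is less than the degree on $\mathcal U$. By induction their $\K_0$-rational points have the same image, contradicting injectivity.
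\end{proof}

\begin{proposition}\label{quadratic}
Every exceptional crooked polynomial is quadratic.
\end{proposition}
\begin{proof}
Delete the affine terms of $f$, and let $d=\deg f$. Write $\wp(z)=z^2+z$ and
\[
\Delta_t(X)=f(X+t)+f(X)+f(t)=\sum_{i\ge1}\delta_i(t)X^i,\qquad
R_j(a,t)=\sum_{s\ge0}\big(a\,\delta_{2^sj}(t)\big)^{2^{-s}}
\]
for odd $j$. Over any perfect field containing $a$ and $t$ we have
\[
a\Delta_t(X)=\wp(P(X))+\sum_{j\text{ odd}}R_j(a,t)X^j
\]
for some polynomial $P$ with $P(0)=0$.

Let $f$ be crooked on $\F_{q^n}$ with $n$ large. For each $t\in\F_{q^n}^*$ there is exactly one $a\in\F_{q^n}^*$ such that $a\Delta_t(x)$ has absolute trace zero for all $x\in\F_{q^n}$. By Weil's bound, this condition is equivalent to the vanishing of all $R_j(a,t)$.

Now take $t=T$, and consider the finite set of nonzero $a\in\K$ at which all $R_j(a,T)$ vanish. By the Chebotarev density theorem \cite[Ch.~6]{FJ}, $\sigma^n$ acts on it as the Frobenius map of $\F_{q^n}$ acts on the corresponding set for some $t\in\F_{q^n}^*$. So $\sigma^n$ has exactly one fixed point $a$. Since $\sigma$ commutes with $\sigma^n$, we have $a\in\K_0$. Thus $a\Delta_T=\wp(P)$ with $P\in\K_0[X]$ and $P(0)=0$.

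Since $f$ is exceptional APN, \eqref{transfer} shows that $\Delta_T$ is injective on the set of $x\in\K_0$ with $|x|<|T|$. On this set $P$ is therefore injective and omits the value $1$. Lemma \ref{onto} gives $\|P(TX)\|\le1$. As $d$ is not a power of $2$, we have $\log\|\Delta_T(TX)\|=d$. Hence $\alpha=\log|a|\le-d$.

Suppose that $f$ has an exponent of weight at least $3$, and let $N$ be the largest one. Let $2^{s_0}j$, with $j$ odd, be the sum of the highest and the lowest power of $2$ in the binary expansion of $N$. By Lucas' theorem, $\delta_{2^sj}\neq0$ exactly when the binary digits of some exponent of $f$ properly contain those of $2^sj$. In that case let $N_s$ be the largest such exponent. The $s$-th term of $R_j(a,T)$ then has leading exponent
\[
2^{-s}(\alpha+N_s)-j .
\]
Since $N_s$ has weight at least $3$, we have $N_s\le N$, and comparing highest digits gives $s\le s_0$. Moreover $N_{s_0}=N$, while comparing lowest digits gives $N_s<N$ for $s<s_0$. As $\alpha+N\le0$, the term with $s=s_0$ is strictly larger than all the others. So $R_j(a,T)\ne0$, a contradiction.
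\end{proof}

We can now solve Problem \ref{prob}.

\begin{theorem}\label{main}
Let $q=2^m$ and $f\in\F_q[x]$. The following are equivalent.
\begin{enumerate}
\item $f$ is crooked on infinitely many extensions of $\F_q$.
\item $f$ is quadratic and APN on infinitely many extensions of $\F_q$.
\item $f(x)=L_1\big(L_2(x)^{2^c+1}\big)+L_3(x)+f(0)$, where $L_1,L_2,L_3\in\F_q[x]$ are additive, $L_1$ and $L_2$ permute $\F_q$, $c\ge1$, and $\gcd(c,m)=1$.
\end{enumerate}
In this case $f$ is extended affine equivalent, and hence CCZ-equivalent, to $x^{2^c+1}$ on every sufficiently large extension on which it is APN.
\end{theorem}
\begin{proof}
Proposition \ref{quadratic} shows that 1 implies 2.

Assume 2. By Proposition \ref{summary}, the form attached to $f$ equals the form attached to some $L_1(L_2(x)^{2^c+1})$, so these two polynomials differ by an affine one. Let $f$ be APN on $\F_{q^n}$ with $n$ large. Then $L_2$ has no nonzero root in $\F_{q^n}$ and permutes it. Consequently $L_1(g_c(x,y))$ has no $\F_{q^n}$-rational zeros off the trivial lines, which forces $\gcd(c,mn)=1$. For $b\in\F_{q^n}^*$ the curve $g_c(x,y)=b$ has a smooth projective closure, so it has affine $\F_{q^n}$-rational points by the Hasse--Weil Theorem. Hence $L_1(b)\ne0$, and $L_1$ permutes $\F_{q^n}$. This proves 3 and the final assertion.

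Assume 3, and let $n$ be a large prime. Then $L_1$ and $L_2$ permute $\F_{q^n}$, and $\gcd(c,mn)=1$. So $f$ is quadratic and APN on $\F_{q^n}$, and 1 holds.
\end{proof}

\begin{corollary}\label{cor}
Let $f\in\F_q[x]$ be quadratic and APN on $\F_q$, of degree $d$ with $3\le d\le\sqrt[4]{q}$. Then $f$ has the form \eqref{answer}.
\end{corollary}
\begin{proof}
A nontrivial absolutely irreducible component of $\mathcal C_B$ has degree $d'\le d-3$. If it were defined over $\F_q$, then by \cite{AP} it would have at least $q+1-(d'-1)(d'-2)\sqrt q-4d'>0$ affine $\F_q$-rational points off the trivial lines. So there is no such component.

For a large prime $n$, an $\F_{q^n}$-rational point of $\mathcal C_B$ off the trivial lines thus lies on two distinct conjugate components. Distinct components meet in finitely many points, so for large $n$ the point is $\F_q$-rational, which is impossible. Hence Theorem \ref{main} applies.
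\end{proof}

\section{Appendix}

We prove Lemma \ref{degree}. The idea is that, near $(x,y)$, the curve $\mathcal C_B$ is an Artin--Schreier cover of a disc, given by equations of small algebraic degree.

Let $y=T^{-1}$ and $\log|x|=t\xi_*$, where $t>1$. Put $s=\lfloor e/h\rfloor$ and $\wp(z)=z^2+z$, and define $\rho$ by
\[
-\log\rho=\Psi(\alpha_*,t\xi_*)=2^{-h}\alpha_*+2^kt\xi_* .
\]
We use series in a variable $Z$ with exponents in $2^{-\ell}\mathbb Z_{\ge0}$, where $\ell$ is large enough for the finitely many square roots taken below. Let $\mathcal T$ be the ring of those series that converge on the disc $\log|Z|\le\xi_*$, and let $\|\cdot\|$ now denote the supremum norm on this disc. The ring $\mathcal T$ is a principal ideal domain, and its maximal ideals are the points of the disc; for this and for Weierstrass division see \cite[Ch.~5]{BGR}. The \emph{weight} of a series is the supremum of the binary weights of its exponents.

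\subsection{The cover}

Consider
\[
\Phi(Z,E)=B(x+Z,y+E)=B(x+Z,E)+B(Z,y)
\]
for $Z$ in the disc and $|E|\le\rho$. By Lemma \ref{two}, the term $\lambda_h(x+Z)E^{2^h}$ has the same norm as $B(Z,y)$, and all other terms involving $E$ are smaller. Also $\lambda_h(x+Z)$ is a unit of $\mathcal T$. Let $\mathcal O$ be the ring of series over $\mathcal T$ converging for $|E|\le\rho$, modulo $\Phi$. By Weierstrass division, $\mathcal O$ is free of rank $2^h$ over $\mathcal T$. Since $\partial\Phi/\partial E=\lambda_0(x+Z)$ is a unit, there are $2^h$ distinct points $(z,E)$ over each point $z$ of the disc.

Two such points differ by a root $\nu$ of $B(x+z,Y)$ with $\log|\nu|=-t$; these are the roots at which $(c,0)$ and $(k+h,h)$ are both dominant. Fix one such root $\nu_0$ for $z=0$. Then $\nu/\nu_0$ reduces to an element $\zeta\in\F_{2^h}^*$.

\subsection{Artin--Schreier equations}

Put
\[
R(a,X)=\sum_j\big(a\lambda_j(X)\big)^{2^{-j}},\qquad
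\beta(a,X,E)=\sum_j\sum_{0\le i<j}\big(a\lambda_j(X)E^{2^j}\big)^{2^{i-j}} .
\]
Both expressions are additive in each argument, and
\begin{equation}\label{adjoint}
aB(X,E)=R(a,X)E+\wp\big(\beta(a,X,E)\big).
\end{equation}
As a function of $\theta=a\lambda_0(x)\nu_0$, the expression $R(a,x)\nu_0$ reduces to $\theta+\theta^{2^{-h}}$. So for each $\theta\in\F_{2^h}^*$ there is $a_0\in\K$ with $R(a_0,x)=0$ such that $a_0\lambda_0(x)\nu_0$ reduces to $\theta$. It satisfies $\log|a_0|=t\alpha_*$.

Define
\[
\alpha_i=\alpha_*+(t-1)\,\alpha_*\,\frac{2^e-2^{ih}}{2^e-1}.
\]
Then $t\alpha_*=\alpha_0>\alpha_1>\dots>\alpha_s\ge\alpha_*>\alpha_{s+1}$. For $0\le i\le s$, Lemma \ref{two} and \eqref{star} give
\begin{equation}\label{rec}
\Psi(\alpha_i,\xi_*)=\alpha_i+2^c\xi_*=2^{-h}\alpha_{i+1}+2^kt\xi_* .
\end{equation}
We construct finite series $a_1,\dots,a_s$ such that $a_i$ has weight at most $i$ and
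\[
\log\|a_i\|\le\alpha_i,\qquad \|R(a_i,x)+R(a_{i-1},Z)\|<1/\rho .
\]

Given $a_{i-1}$, start from $w=R(a_{i-1},Z)$. It has weight at most $i$, and $\log\|w\|\le2^{-h}\alpha_i+2^kt\xi_*$ by \eqref{rec}. As long as $\|w\|\ge1/\rho$, put $b=w^{2^h}/\lambda_h(x)$ and replace $w$ by $w+R(b,x)$. Here $\log\|b\|$ lies in $[\alpha_*,\alpha_i]$, a compact subinterval of $(0,t\alpha_*)$. The term $j=h$ of $R(b,x)$ equals $w$, and by Lemma \ref{two} the other terms are smaller by a fixed factor. So the process stops, and we let $a_i$ be the sum of the series $b$ that were used.

Put $a=a_0+\dots+a_s$. Since $\alpha_{s+1}<\alpha_*$, equation \eqref{rec} gives $\|R(a_s,Z)\|<1/\rho$. Hence $\eta=R(a,x+Z)E$ has norm less than $1$. By \eqref{adjoint}, the element
\[
w_\theta=\beta(a,x+Z,E)+\eta+\eta^2+\eta^4+\cdots\in\mathcal O
\]
satisfies $\wp(w_\theta)=u_\theta$, where $u_\theta=aB(Z,y)\in\mathcal T$ has weight at most $s+1$. The function $w_\theta$ vanishes at all points with $E=0$. At two points over $z$ that differ by $\nu$ as above, its values differ by an element of $\F_2$. This element is the residue of $\beta(a(z),x+z,\nu)$, namely $\mathrm{Tr}_{\F_{2^h}/\F_2}(\theta\zeta)$.

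\subsection{The components}

Let $\theta$ run through a basis of $\F_{2^h}$ over $\F_2$. We obtain $w_1,\dots,w_h$ and $u_1,\dots,u_h$, and the $w_i$ separate the points of every fibre. The map
\[
\mathcal T[X_1,\dots,X_h]/\big(\wp(X_1)+u_1,\dots,\wp(X_h)+u_h\big)\longrightarrow\mathcal O,\qquad X_i\mapsto w_i,
\]
is a map of free modules of rank $2^h$ that is bijective on every fibre. It is therefore an isomorphism.

After an $\F_2$-linear change we may assume, for some $p\le h$, that $u_i=\wp(v_i)$ with $v_i\in\mathcal T$ for $i\le p$, and that $u_{p+1},\dots,u_h$ are independent modulo $\wp(\mathcal T)$. As $\mathcal T$ is integrally closed, they remain independent modulo $\wp$ of its field of fractions. By Artin--Schreier theory, $\mathcal O$ is a product of $2^p$ integral domains, indexed by the values of $w_i+v_i\in\F_2$ for $i\le p$. In each of these domains $F(x+Z,y+E)=0$ for some absolutely irreducible factor $F$ of $B$.

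For $z\in D$, the point $(z,0)$ belongs to the domain indexed by $(v_1(z),\dots,v_p(z))$. Hence the orbit of $x+z$ depends only on this vector. Squaring preserves the weight of each exponent, so $\wp(v_i)=u_i$ shows that $v_i$ has weight at most $s+1$. Its restriction to $D$ thus has algebraic degree at most $s+1$. Any function of $v_1,\dots,v_p$ then has degree at most $h(s+1)\le e+h$ on $D$. This proves Lemma \ref{degree}. \qed

\end{document}
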